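# A SHORT PROOF THAT MAXIMUM GENERALIZED ENTROPY IS ROBUST BAYES

Claude

*Autonomous unpublished manuscript*

Grünwald and Dawid showed that, for general loss functions, the maximum entropy over a convex set of distributions equals the least worst-case expected loss. They proved this under four sets of hypotheses, by four separate arguments, one of which invokes an external minimax theorem. We derive all four versions, at full strength, from one inequality: when mass is added to a measure, the loss of the new Bayes act on the added mass is at most the increase in entropy. No minimax, separation or fixed-point theorem is used.

The same inequality shows that their tightness assumption for unbounded losses is not needed for the game to have a value. We also resolve an ambiguity in their continuity condition.

*AMS subject classifications.* Primary 62C20; secondary 94A17.

*Key words and phrases.* Bayes act, Gamma-minimax, generalized entropy, saddle-point, scoring rule, tightness.

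**1. Introduction.** Suppose that we must act before seeing a quantity $X$, knowing only that its distribution lies in a convex set $\Gamma$. We might choose the act whose largest expected loss over $\Gamma$ is least. Or we might find the member of $\Gamma$ whose least expected loss, its *generalized entropy*, is greatest, and act as if that member were true. Topsøe (1979) showed that these prescriptions agree for the logarithmic score. The central result of Grünwald and Dawid (2004), henceforth GD, extends this to general loss functions.

For unbounded losses the result is GD Theorems 6.3 and 6.4. The first rests on an analysis of the monotonicity and limits of expected losses along a segment (GD Lemma A.1 and Corollaries A.2 and A.3). The second has its own proof (GD Theorem A.2). There are two companion results: GD Theorem 6.1, for losses bounded above, is deduced from a minimax theorem in Ferguson (1967), and GD Theorem 6.2 uses tangents to the entropy. In later work, Topsøe (2017) treats such games axiomatically, and Wu and Farnia (2026) prove a compact finite-dimensional version through Kakutani's theorem.

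Here we prove GD Theorems 6.3, 6.4 and A.2 together, with one chain of inequalities, and obtain the companion results from the same step.

1.1. *What is borrowed.* Our key inequality, Lemma 3.1, is not new. In normalized form it is GD's inequality (151), which they use only for their Theorem A.2, in an argument extending Topsøe's. It is also the inductive step of the "be the leader" lemma of sequential prediction [Hannan (1957) and Kalai and Vempala (2005)]. For GD Theorem 6.4 taken alone, our proof is thus a shorter form of theirs and not a different method. The simplification concerns the result as a whole: this one step makes Lemma A.1, its corollaries and Ferguson's theorem unnecessary. So far as we know, Theorem 5.1 and Example 5.2 are new.

**2. Overview.** We begin with the simplest case. Let $S(P,Q)$ be the expected score under $P$ of a bounded proper scoring rule, continuous in $Q$. Suppose that $P^*$ maximizes $H(P)=S(P,P)$ over $\Gamma$, with maximum $H^*$. Given $P\in\Gamma$, pool $n$ copies of $P^*$ with one copy of $P$, forming $R_n=(nP^*+P)/(n+1)$. Then

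$$(n+1)H^*\ \ge\ (n+1)H(R_n)\ =\ nS(P^*,R_n)+S(P,R_n)\ \ge\ nH^*+S(P,R_n).$$

So $S(P,R_n)\le H^*$, and in the limit $S(P,P^*)\le H^*$. That is, $P^*$ is robust Bayes. This passage to the limit along a segment is the device of Minty (1962).

The general results differ only in what is pooled with $P$.

| Result here | Result in GD | What is pooled with $P$ |
|---|---|---|
| Theorem 4.1 | Theorems 6.3, 6.4, A.2 | a near-maximizer of the entropy |
| Theorem 4.2 | Theorems 5.1, 6.1 | the maximizer of a smoothed entropy |
| Theorem 4.3 | Theorem 6.2 | a distribution just beyond $P^*$, as seen from $P$ |
| Theorem 5.1 | none | an increasing sequence of measures |

**3. Decision problems.** We work in the setting of GD. The sample space $\mathcal X$ is a metric space with its Borel $\sigma$-field, $\mathcal A$ is a measurable space of acts, and the loss $L:\mathcal X\times\mathcal A\to(-\infty,\infty]$ is jointly measurable.

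3.1. *Expected loss and entropy.* An integral is *defined* if its positive or its negative part is finite. Let $\mathcal P$ be the set of distributions $P$ for which $L(P,a):=\int L(x,a)\,dP(x)$ is defined for every $a$. Let $\mathcal Z$ be the set of distributions $\zeta$ on $\mathcal A$ (randomized acts) for which $L(P,\zeta):=\int L\,d(P\times\zeta)$ is defined for every $P\in\mathcal P$. The *entropy* of $P$ is $H(P):=\inf_a L(P,a)$. By the Fubini–Tonelli theorem,

$$L(P,\zeta)=\int L(P,a)\,d\zeta(a)\ \ge\ H(P).\tag{1}$$

When $H(P)$ is finite, $\zeta$ is *Bayes* against $P$ if equality holds in (1). GD's definition extends this to infinite entropies, a case we shall not need.

Throughout, $\Gamma\subseteq\mathcal P$ is nonempty and convex, and

$$H^*:=\sup_{P\in\Gamma}H(P),\qquad \overline V:=\inf_{\zeta\in\mathcal Z}\,\sup_{P\in\Gamma}L(P,\zeta).$$

By (1), $H^*\le\overline V$. The game *has a value* if these are equal and finite, and an act attaining $\overline V$ is *robust Bayes*. A pair $(P^*,\zeta^*)\in\Gamma\times\mathcal Z$ is a *saddle-point* if $L(P^*,\zeta^*)$ is finite and

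$$L(P,\zeta^*)\le L(P^*,\zeta^*)\le L(P^*,\zeta)\qquad\text{for all }P\in\Gamma,\ \zeta\in\mathcal Z.$$

In view of (1), everything reduces to finding an act $\zeta^*$ with

$$L(P,\zeta^*)\le H^*\qquad\text{for all }P\in\Gamma.\tag{2}$$

Indeed, if $H^*$ is finite, (2) implies that the game has value $H^*$ and that $\zeta^*$ is robust Bayes. If also $H(P^*)=H^*$ for some $P^*\in\Gamma$, then $\zeta^*$ is Bayes against $P^*$ and $(P^*,\zeta^*)$ is a saddle-point.

3.2. *Adding mass.* For $M=tP$ with $t>0$ and $P\in\mathcal P$, put $L(M,\zeta):=tL(P,\zeta)$ and $H(M):=tH(P)$. We call $\zeta$ Bayes against $M$ if it is Bayes against $P$.

LEMMA 3.1. *Let $M$, $N$ and $M+N$ be positive multiples of members of $\mathcal P$. If $H(M+N)$ is finite and $\zeta$ is Bayes against $M+N$, then*

$$H(N)\ \le\ L(N,\zeta)\ \le\ H(M+N)-H(M).$$

PROOF. The loss is integrable under $(M+N)\times\zeta$, hence under $M\times\zeta$ and $N\times\zeta$. So $H(M+N)=L(M,\zeta)+L(N,\zeta)$, with both terms finite. Apply (1) to each term. □

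3.3. *Weak convergence.* We use two standard facts.

(a) If a family of distributions is tight, then every sequence in it has a weakly convergent subsequence, and its weak closure is compact [Prohorov's theorem; Billingsley (1999), Section 5].

(b) If $f$ is upper semicontinuous and bounded above, then $P\mapsto\int f\,dP$ is weakly upper semicontinuous [Stroock (1993), Theorem 3.1.5].

**4. Minimax theorems.**

4.1. *The main theorem.* Call a sequence in $\Gamma$ *regular* if it converges weakly, to a limit not necessarily in $\Gamma$, and its entropies are bounded below.

CONDITION 4.1. Every $P\in\Gamma$ has finite entropy and a Bayes act, and $H^*<\infty$.

CONDITION 4.2. Each limit $Q$ of a regular sequence has an act $\zeta_Q\in\mathcal Z$ with the following property. For every regular sequence $R_n\to Q$ and every $P\in\Gamma$, there are Bayes acts $\zeta_n$ against $R_n$ such that

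$$L(P,\zeta_Q)\le\limsup_{n\to\infty}L(P,\zeta_n).$$

Condition 4.1 is GD Condition 6.3. Condition 4.2 is implied by GD Condition 6.1, which has $\liminf$ in place of $\limsup$ and also asks that $\zeta_Q$ be Bayes against $Q$. Here we take the act to depend only on the limit, as GD's proofs do; Section 5.2 shows that this is necessary. For a proper scoring rule, GD Condition 6.2 gives Condition 4.2 with $\zeta_Q=Q$.

THEOREM 4.1. *Suppose Conditions 4.1 and 4.2 hold. Let $Q_n\in\Gamma$ satisfy $H(Q_n)\to H^*$ and converge weakly to $Q$. Then the game has value $H^*$, and $\zeta_Q$ is robust Bayes. In particular:*

(i) *If $P^*\in\Gamma$ maximizes the entropy, then $(P^*,\zeta_{P^*})$ is a saddle-point.*

(ii) *If $\Gamma$ is tight, then the game has value $H^*$ and a robust Bayes act exists.*

PROOF. Passing to a subsequence, assume $H^*-H(Q_n)\le n^{-2}$. Fix $P\in\Gamma$, and let $\zeta_n$ be any Bayes act against $R_n:=(nQ_n+P)/(n+1)\in\Gamma$. Lemma 3.1, with $M=nQ_n$ and $N=P$, gives

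$$H(P)\ \le\ L(P,\zeta_n)\ \le\ (n+1)H(R_n)-nH(Q_n)\ \le\ H^*+1/n.\tag{3}$$

The first two inequalities show that $H(R_n)\ge\min\{H(P),H(Q_n)\}$. So $(R_n)$ is regular, with limit $Q$. The last two inequalities and Condition 4.2 then give $L(P,\zeta_Q)\le H^*$, which is (2).

For (i), take $Q_n\equiv P^*$. For (ii), apply (a) to any sequence with $H(Q_n)\to H^*$. □

Parts (i) and (ii) are GD Theorems 6.3 and 6.4, and the first assertion contains GD Theorem A.2.

4.2. *Losses bounded above.* In the next result Bayes acts need not exist, let alone vary continuously. A small entropy penalty on the randomization supplies both properties. The reduction to finitely many acts is the usual one for the minimax theorem of Fan (1953), for which Borwein and Zhuang (1986) give a short proof by separation. The smoothing is the log-sum-exp device used for Gordan's theorem in Borwein and Lewis (2000), Section 2.2.

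THEOREM 4.2. *Let $\Gamma$ be weakly closed and tight, and let each $L(\cdot,a)$ be upper semicontinuous and bounded above. Then $H$ attains its maximum on $\Gamma$, and $\overline V=H^*$.*

PROOF. By (a) and (b), $\Gamma$ is compact and each $P\mapsto L(P,a)$ is upper semicontinuous. Their infimum $H$ is therefore upper semicontinuous and attains its maximum $H^*<\infty$.

Fix real numbers $c>H^*$ and $\eta>0$. The open sets $\{P:L(P,a)<c\}$ cover $\Gamma$, so those for some $a_1,\dots,a_m$ already do. The function

$$Z(P):=\sum_{i=1}^m e^{-L(P,a_i)/\eta}$$

is lower semicontinuous, so it has a minimizer $Q\in\Gamma$. It is finite exactly on the convex set $\Gamma'\subseteq\Gamma$ where all the $L(P,a_i)$ are finite. Off $\Gamma'$, every mixture of $a_1,\dots,a_m$ with positive weights has expected loss $-\infty$. We may thus assume that $\Gamma'$ is nonempty, so that $Q\in\Gamma'$.

Consider the decision problem whose acts are probability vectors $w=(w_1,\dots,w_m)$ and whose loss is

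$$L_\eta(x,w):=\sum_i w_iL(x,a_i)+\eta\sum_i w_i\log w_i.$$

For $P\in\Gamma'$, put $w^P_i:=e^{-L(P,a_i)/\eta}/Z(P)$. Then

$$L_\eta(P,w)=-\eta\log Z(P)+\eta\sum_i w_i\log(w_i/w_i^P).$$

The last sum is nonnegative by Jensen's inequality. So $w^P$ is Bayes against $P$, and the entropy is $H_\eta(P)=-\eta\log Z(P)$. This is greatest at $Q$, where $H_\eta(Q)\le\min_iL(Q,a_i)<c$.

For $P\in\Gamma'$ and $R_n:=(nQ+P)/(n+1)$, Lemma 3.1 now gives

$$L_\eta(P,w^{R_n})\le(n+1)H_\eta(R_n)-nH_\eta(Q)\le H_\eta(Q)<c.$$

Since $w^{R_n}\to w^Q$, we obtain $L_\eta(P,w^Q)\le c$. The penalty is at least $-\eta\log m$, so the mixture with the positive weights $w^Q$ has expected loss at most $c+\eta\log m$ throughout $\Gamma$. Let $\eta\downarrow0$ and then $c\downarrow H^*$. □

This is GD Theorem 6.1. Its hypotheses allow $H^*=-\infty$, and the proof covers that case too. GD Theorem 5.1 is the special case of finite $\mathcal X$ and bounded $L$, and GD Theorem 5.2 is the following consequence.

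COROLLARY 4.1. *Let $\mathcal X$ be finite, $L$ bounded, and the set of risk vectors $\{L(\cdot,\zeta):\zeta\in\mathcal Z\}$ closed. Then the game on the closure $\overline\Gamma$ has a saddle-point $(P^*,\zeta^*)$, and $\zeta^*$ is robust Bayes against $\Gamma$.*

PROOF. The worst-case loss of an act is the same over $\Gamma$ as over $\overline\Gamma$, and is continuous in its risk vector. By compactness it is minimized by some $\zeta^*$. Theorem 4.2, applied to $\overline\Gamma$, gives a maximizer $P^*$ and shows that $\zeta^*$ satisfies (2) on $\overline\Gamma$. □

4.3. *Differentiable entropy.* The remaining version is GD Theorem 6.2.

THEOREM 4.3. *Let $P^*\in\Gamma$ have finite entropy $H^*$ and Bayes act $\zeta^*$. Suppose that for each $P\in\Gamma$ there are $P_0\in\mathcal P$ and $\lambda^*\in(0,1)$ such that, with $Q_\lambda:=(1-\lambda)P_0+\lambda P$, we have $P^*=Q_{\lambda^*}$ and $h(\lambda):=H(Q_\lambda)$ is differentiable at $\lambda^*$. Then $(P^*,\zeta^*)$ is a saddle-point.*

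PROOF. For $\lambda$ just below $\lambda^*$, apply Lemma 3.1 to the decomposition $(1-\lambda)P^*=(1-\lambda^*)Q_\lambda+(\lambda^*-\lambda)P$. This gives

$$L(P,\zeta^*)\le H^*+(1-\lambda^*)\,\frac{h(\lambda^*)-h(\lambda)}{\lambda^*-\lambda}.$$

As $\lambda\uparrow\lambda^*$ the quotient tends to $h'(\lambda^*)$. This is at most $0$, because $Q_\lambda\in\Gamma$ for $\lambda\ge\lambda^*$. So (2) holds. □

**5. The role of the conditions.** The proofs of the theorem and the proposition in this section are in the Appendix.

5.1. *Tightness.* In Theorem 4.1(ii), the first conclusion needs no compactness of any kind.

THEOREM 5.1. *Under Conditions 4.1 and 4.2 alone, the game has value $H^*$.*

A robust Bayes act, however, may then fail to exist.

EXAMPLE 5.1. Take the Brier score $L(x,q)=1-2q(x)+\sum_jq(j)^2$ on $\mathcal X=\{1,2,\dots\}$, and let $\Gamma$ contain all distributions. Then $H(P)=1-\sum_jp(j)^2$ and $H^*=1$. Condition 4.2 holds with $\zeta_Q=Q$, since weak convergence here is convergence in $\ell^1$. For any $\zeta$, bounded convergence gives $L(x,\zeta)\to1+\mathrm E_\zeta\sum_jq(j)^2>1$ as $x\to\infty$. So no act attains the value.

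5.2. *Continuity.* GD Condition 6.1 asks for its inequality "for some choice" of the Bayes acts. This wording admits a weaker reading, in which the limiting act may change with the sequence.

CONDITION 5.1. For each regular sequence $R_n\to Q$ there are Bayes acts $\zeta_n$ against $R_n$ and $\zeta$ against $Q$ such that $L(P,\zeta)\le\liminf_nL(P,\zeta_n)$ for all $P\in\Gamma$.

GD's proofs fix the limiting act before choosing $P$, and the sequence depends on $P$, so they do not use this reading. Under it, GD Theorems 6.3 and 6.4 would be false.

EXAMPLE 5.2. Let $\mathcal X=[0,1]$ and $\mathcal A=[0,1]^{\mathbb N}$. Put $L(x,a)=0$ if $x$ is a term of the sequence $a$, and $L(x,a)=1$ otherwise. Let $\Gamma$ be the convex, tight family of finitely supported distributions.

An act listing all the atoms of a distribution is Bayes against it. So $H\equiv0$ on $\Gamma$, Condition 4.1 holds, and the maximum entropy is attained. Given $R_n\to Q$, a single act lists the atoms of $Q$ and of every $R_n$, so Condition 5.1 holds. Yet Fubini's theorem gives $\int_0^1L(x,\zeta)\,dx=1$ for every $\zeta$. As $\Gamma$ contains all point masses, $\overline V=1$, while $H^*=0$.

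The weaker reading does suffice for countably many distributions at a time.

PROPOSITION 5.1. *Suppose Conditions 4.1 and 5.1 hold, and let $(Q_n)$ be as in Theorem 4.1. For each countable $C\subseteq\Gamma$, some act $\zeta$ has $L(P,\zeta)\le H^*$ for all $P\in C$. If $\mathcal X$ is countable and discrete and $L$ is bounded below, then some act satisfies (2).*

**6. Conclusions.** All the minimax theorems of GD Sections 5 and 6 follow from Lemma 3.1, which uses only the additivity of the integral and the definition of a Bayes act. Their regularity conditions serve to justify a passage to the limit. In the main theorem, the continuity condition gives the value of the game, and tightness is needed only to produce an act attaining it.

## APPENDIX: PROOFS FOR SECTION 5

**A.1. Theorem 5.1: $\Gamma$ not tight.** We replace compactness by monotone convergence. The successive near-maximization is familiar from Ekeland (1974) and Brézis and Browder (1976).

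Fix $\varepsilon>0$ and subtract $H^*+\varepsilon$ from the loss. It suffices to find an act whose expected loss is now at most $0$ on $\Gamma$. The cone $\mathcal K:=\{tP:t\ge0,\ P\in\Gamma\}$ is closed under addition. With $H(0):=0$, it satisfies $H(M)\le-\varepsilon|M|$, where $|M|$ denotes total mass.

Start from any $M_0\in\Gamma$. For $n\ge1$, choose $M_n\in M_{n-1}+\mathcal K$ with entropy within $n^{-2}$ of the supremum of $H$ over that set. Then $H(M_n)\ge H(M_{n-1})-n^{-2}$, so

$$H(M_n)\ge H(M_0)-2=:-B,\qquad 1\le|M_n|\le B/\varepsilon.$$

The increasing sequence $(M_n)$ therefore converges in total variation to a finite measure $M$. Put $Q:=M/|M|$.

Fix $P\in\Gamma$. Let $R_n\in\Gamma$ be the normalization of $M_n+P/n$, so that $R_n\to Q$, and let $\zeta_n$ be any Bayes act against $R_n$. Since $M_n+P/n\in M_{n-1}+\mathcal K$, Lemma 3.1 gives

$$H(P)/n\ \le\ L(P,\zeta_n)/n\ \le\ H(M_n+P/n)-H(M_n)\ \le\ n^{-2}.$$

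Entropies are negative and the masses are at least $1$, so $H(R_n)\ge H(M_n+P/n)\ge H(P)-B$. Thus $(R_n)$ is regular, and $L(P,\zeta_n)\le1/n$. Condition 4.2 yields $L(P,\zeta_Q)\le0$, and $Q$ does not depend on $P$. □

**A.2. Proposition 5.1: countable subfamilies.** Assume $C$ is nonempty and $H^*-H(Q_n)\le n^{-2}$. Choose a sequence $(P_n)$ in $C$ that contains every member infinitely often. By inserting repetitions of one fixed member, we can arrange that $H(P_n)/n$ is bounded below.

Put $R_n:=(nQ_n+P_n)/(n+1)$. Inequality (3), with $P_n$ in place of $P$, shows that $(R_n)$ is regular and that $L(P_n,\zeta_n)\le H^*+1/n$ for any Bayes acts $\zeta_n$. Hence $\liminf_nL(P,\zeta_n)\le H^*$ for each $P\in C$, and Condition 5.1 supplies $\zeta$.

For the last assertion, take $C$ dense in $\Gamma$ in the $\ell^1$ norm. Fatou's lemma extends the bound from $C$ to $\Gamma$. □
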